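\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{pr}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{tm}[equation]{Theorem}

\newcommand{\proj}{{\mathbf P}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{\overline{M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sI}{{\mathsf I}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\Ob}{{\rm Ob}}
\newcommand{\Res}{\operatorname{Res}}
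\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Enumerative Geometry of Plane Curves of Arbitrary Gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

The Gromov-Witten invariants of the plane count curves of given degree
and genus through general points, with no correction needed. This
changes as soon as a condition is placed on the abstract curve. The
space of stable maps has many components besides the one containing
the curves we want, and these begin to contribute.

Graber \cite{G} overcame this difficulty for hyperelliptic curves, by
regarding them as rational curves in the Hilbert scheme of two points.
He proved that the number $E(d,g)$ of hyperelliptic plane curves of
degree $d$ and genus $g$ through $3d+1$ general points is related to a
genus 0 invariant $I(d,g)$ of the Hilbert scheme by
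$$I(d,g)=\sum_{h\geq g}\binom{2h+2}{h-g}E(d,h),$$
and so obtained a recursion for $E(d,g)$. The method was carried over
to the orbifold symmetric square by Wise \cite{W}, to
$\proj^1\times\proj^1$ by Pontoni \cite{Po}, and to K3 surfaces by
Oberdieck \cite{O}, who also mentions the analogous question in higher
gonality. An essential feature of the hyperelliptic case is that every
birational plane model is nonspecial. This fails for $k$-gonal curves
with $k\geq3$. Special curves of low degree then move in families of
excess dimension, and with rational curves attached they interfere in
every higher degree.

We show that the count of $k$-gonal plane curves reduces to genus 0
for every $k$. Let $2\leq k\leq g/2+1$, and let $E_k(d,g)$ be the
number of integral plane curves of degree $d$, geometric genus $g$ and
gonality $k$ through $3d+2k-3$ general points. Let $N_d$ be the number
of rational curves of degree $d$ through $3d-1$ general points, and
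set
$$F=\sum_{d\geq1}\frac{N_d}{(3d-1)!}\,q^d,\qquad \Delta=27+2F'-3F'',$$
where a prime denotes $q\,d/dq$. Let $\delta$ be the discriminant of
the characteristic polynomial of
\begin{equation}\label{U}
U=\begin{pmatrix}
0&6F''-2F'&27F''-27F'+6F\\ 3&F''&6F''-2F'\\ -1&3&0
\end{pmatrix}.
\end{equation}
Our main result is that there are an integer $N$ and a polynomial
$P_{g,k}$ with rational coefficients such that
\begin{equation}\label{intromain}
\sum_{d>2g}E_k(d,g)\frac{q^d}{(3d+2k-3)!}
=\frac{P_{g,k}(q,F,F',F'')}{\Delta^{4g+2k-7}\,\delta^N}.
\end{equation}
The exponent of $\Delta$ cannot be lowered, and there is an algorithm
which produces $N$ and $P_{g,k}$ from $g$ and $k$. Thus Kontsevich's
recursion for $N_d$ gives a recursion for $E_k(d,g)$. The omitted
degrees $d\leq 2g$ would only add a polynomial in $q$, which does not
affect the form of (\ref{intromain}).

We also find the leading pole of (\ref{intromain}). As $d\to\infty$,
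\begin{equation}\label{introasym}
\frac{E_k(d,g)}{(3d+2k-3)!}\sim
\frac{A^{3-2k}\,\theta_{g,k}}{2^{2g+2k-5}\,\Gamma(2g+k-\frac72)}\;
d^{\,2g+k-\frac92}\,q_0^{-d}.
\end{equation}
Here $q_0$ and $A$ are constants attached to $F$, and
$\theta_{g,k}>0$ is a tautological integral over the $k$-gonal locus.
For $k=2$ we evaluate it, which gives the asymptotics of Graber's
numbers in every genus.

Both statements are proved with the $k$-gonal locus replaced by an
arbitrary subvariety $B$ of $M_g$. The two extreme cases have been
studied before. When $B$ is a point, formulas in terms of rational
curves were found by Pandharipande \cite{Pa} and Ionel \cite{I} in
genus 1, and by Zinger \cite{Z1}, \cite{Z2} in genus 2 and 3. When
$B=M_g$ the counts are the Severi degrees \cite{CH}. Their
asymptotics were conjectured by Di Francesco and Itzykson \cite{DI},
and proved by Tian and Wei \cite{TW} in genus 0 and 1 and by Guo, Tian
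and Xu \cite{GTX} in general.

Section \ref{gw} recalls what we need from Gromov-Witten theory. In
Section \ref{problems} we enlarge the enumerative problem by allowing
conditions on jets of the map at marked points.

The main argument is in Section \ref{virtual}. We show that the
virtual contribution of a degenerate map depends on its components of
large degree only through jets of bounded order at their special
points. Each unwanted contribution is then the solution of a simpler
problem of the enlarged kind, and finitely many such problems suffice
for all degrees at once. The plan of subtracting boundary
contributions from a Gromov-Witten invariant is that of \cite{I},
\cite{G} and \cite{Z1}. Local equations like ours were used in genus 1
by Hu and Li \cite{HL}, and the normal cone is split into components
in genus 1 in \cite{LO}, among other places.

In Section \ref{calc} we evaluate the Gromov-Witten invariants that
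arise and deduce the results. As in \cite{GTX}, their singular
behavior is read off from the Givental-Teleman formula.

We do not obtain a closed expression for $P_{g,k}$, and the algorithm
which finds it is far from practical. In particular, for $k=2$
Graber's recursion remains the efficient way to produce numbers.

\section{Gromov-Witten Invariants}\label{gw}

\subsection{Stable Maps}
We work over $\C$, with rational coefficients. For algebraic stacks we
use the Chow groups of \cite{K}, the pushforward along proper
morphisms of Deligne-Mumford type of \cite[Appendix B]{BS}, and the
virtual pullback of \cite{M}.

Let $H$ be the class of a line in $\proj^2$. Write $\rho_i$ for the
evaluation maps of $\M_{g,n}(\proj^2,d)$, and $\eta$ for its map to
$\M_{g,n}$ when $(g,n)$ is stable, that is, when $2g-2+n>0$. Let $\HH$
be the class of the divisor of maps meeting a fixed point. It is the
pullback of the hyperplane class under the cycle map to $|\oh(d)|$,
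and inserting $\HH^r$ is the same as adding $r$ markings with point
conditions. For stable $(g,n)$ set
$$\Omega_{g,n}(\gamma_1,\ldots,\gamma_n)=\sum_{d\geq0}q^d\,
\eta_*\Bigl(e^{\HH}\prod_i\rho_i^*\gamma_i\cap
[\M_{g,n}(\proj^2,d)]^{\vir}\Bigr).$$
This is the cohomological field theory of $\proj^2$ shifted by the
point class. We write $\star$ for its quantum product.

We will use the following standard bound (see \cite{CH}).

\begin{lm}\label{severi}
The images of maps of degree $d>0$ from smooth connected curves of
genus $g$ to $\proj^2$ form a family of dimension at most $3d+g-1$.
\end{lm}

\subsection{Virtual Fundamental Class}\label{cone}
Let $M$ be a proper Deligne-Mumford stack with a perfect obstruction
theory relative to an integral stack $\mathfrak B$, and let $\Ob$ be
the obstruction sheaf. A vector bundle $V$ surjecting onto $\Ob$
contains a cone $\sC$ with $[M]^{\vir}=0^![\sC]$. Locally, $\sC$ is
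the preimage of the intrinsic normal cone under a smooth map
(\cite{BF}, \cite[Section 2]{B2}).

We need two facts about this cone. First, suppose that near a point
$f$ the stack $M$ is the zero scheme of a section $s$ of a bundle $V'$
on a space $\cA$ smooth over $\mathfrak B$. Suppose that we have a
surjection $V'_f\to\Ob_f$ whose kernel is the image of $ds$, and which
takes obstruction classes to obstruction classes. Then the germs of
$\sC\subset V$ and of the normal cone $C_{M/\cA}\subset V'$, at
vectors with the same image in $\Ob_f$, agree up to smooth factors.
Indeed, both are smooth over the same germ of the intrinsic normal
cone.

Second, for a component $\sC_i$ of $\sC$, the class $0^![\sC_i]$ is
the pushforward of $c_{\rm top}(Q)\cap[\overline{\sC}_i]$. Here the
closure is taken in $\proj(V\oplus\oh)$, and $Q$ is the universal
quotient bundle \cite[Proposition 3.3]{F}.

\subsection{The Genus Zero Potential}
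Kontsevich's recursion \cite{KM} is the equation
\begin{equation}\label{wdvv}
\Delta F'''=6F-33F'+54F''+(F'')^2 .
\end{equation}
The following is due to \cite{DI}, \cite{TW} and Zinger. A complete
account is in \cite[Section 3]{Z3}.

\begin{tm}\label{analytic}
The series $F$ has a finite positive radius of convergence $q_0$. It
continues analytically across every point of the circle $|q|=q_0$
other than $q_0$. Near $q_0$, the functions $F,F',F''$ are convergent
power series in $\epsilon=(1-q/q_0)^{1/2}$. On the disc $|q|\leq q_0$
the function $\Delta$ vanishes exactly at $q_0$.
\end{tm}

The right side of (\ref{wdvv}) has positive coefficients. Define $A>0$
by letting $6A^2$ be its value at $q_0$. Then
$(\Delta^2)'=2\Delta(2F''-3F''')$ tends to $-36A^2$, so
\begin{equation}\label{local}
\Delta\sim6A\epsilon,\qquad F'''\sim A\epsilon^{-1},\qquad
F''''\sim\tfrac12A\epsilon^{-3}.
\end{equation}

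\section{Curves with Prescribed Moduli}\label{problems}

\subsection{The Enumerative Problem}
Let $g\geq2$, and let $B\subset\M_g$ be an integral closed substack of
dimension $m$ which meets $M_g$. For $d>2g$, every line bundle of
degree $d$ on a smooth curve of genus $g$ is nonspecial and very
ample. So the maps of degree $d$ to $\proj^2$ from smooth curves in
$B$ form an integral stack of dimension
$$r=3d+2-2g+m,$$
whose general member is birational onto its image.

Let $E_B(d)$ be the integral of $\HH^r$ over the closure of this
stack. It is the degree of the evaluation map from the $r$-th fiber
power of the universal curve to $(\proj^2)^r$. A general fiber of that
map is reduced and lies in any given dense open set. Hence $E_B(d)$ is
the actual number of plane curves of degree $d$ through $r$ general
points whose normalization lies in $B$. We set
$$\sE_B=\sum_{d>2g}E_B(d)\frac{q^d}{r!},\qquad
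\sI_B=\sum_{d>2g}I_B(d)\frac{q^d}{r!},$$
where $I_B(d)$ is the integral of $\HH^r\,\eta^*[B]$ over the virtual
class. So $\sI_B$ differs from $\int_B\Omega_{g,0}$ by a polynomial.

For $2\leq k\leq g/2+1$ the closure of the locus of curves of gonality
$k$ is irreducible of dimension $2g+2k-5$ \cite[Chapter XXI]{ACG}. For
this $B$ we have $r=3d+2k-3$ and $E_B(d)=E_k(d,g)$.

To see what has to be removed from $I_B(d)$, take $g=5$ and $k=3$. A
quintic with one node is trigonal, and such quintics pass through 19
general points. Attaching a rational curve of degree $d-5$ through
$3d-16$ more points, we get a stable map over $B$ through all $3d+3$
points. For larger $g$ and $k$ such maps come in positive dimensional
families. We will not need to classify them.

\subsection{Tails and Jets}\label{tails}
Fix a finite list of pairs $(g_v,n_v)$, each with $n_v\geq1$ or
$g_v\geq2$, and let $\fM=\prod_v\fM_{g_v,n_v}$ be the product of the
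stacks of prestable curves. We view a point of $\fM$ as one
disconnected curve $C$, and write $\Sigma$ for its divisor of
markings. The {\em special points} of a component are the points of
its normalization lying over nodes or markings.

A {\em tail} is a connected subcurve of arithmetic genus 0 which has
no markings and meets the rest of the curve in one point. Let
$\fS\subset\fM$ be the open substack of curves without tails.
Contracting all tails defines a morphism $\fM\to\fS$: \'etale locally,
add enough sections to the other components and stabilize. The
contraction does not change the curve near the markings.

Near a given curve we can contract a single tail $T$ in the same way.
Gluing a fixed copy of $T$ along a section gives a local section of
this contraction, on which the node attaching $T$ persists. So a
formal chart of $\fM$ at $C$ is the product of a chart at the
contracted curve and a smooth factor, one of whose coordinates smooths
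that node. In particular $\fM\to\fS$ is smooth, and the curves without
tails are dense in its fibers.

Fix $J\geq1$. Let $\fJ\to\fS$ be the stack of curves together with a
morphism from the subscheme $J\Sigma$ to $\proj^2$. We call such a
morphism a {\em $J$-jet}. The stack $\fJ$ is an iterated affine bundle
over $\fS\times(\proj^2)^n$, where $n=\sum n_v$. For $\bd=(d_v)$,
contracting tails and taking jets gives a morphism
\begin{equation}\label{jetmap}
\prod_v\M_{g_v,n_v}(\proj^2,d_v)\to\fJ .
\end{equation}
Relative to $\fJ\times_\fS\fM$ it has the perfect obstruction theory
$R\pi_*f^*T\proj^2(-J\Sigma)$, which is compatible with the usual one
relative to $\fM$.

\begin{lm}\label{free}
If $d_v>2g_v+Jn_v$ for all $v$, then (\ref{jetmap}) restricts to a
smooth surjection from the maps with smooth source to the locus of
smooth curves in $\fJ$.
\end{lm}

\begin{proof}
For a line bundle $L$ of these degrees, $L(-J\Sigma)$ is nonspecial
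and base point free. Smoothness follows from the Euler sequence. A jet
is given by three sections of $L|_{J\Sigma}$. These lift to sections
of $L$, and a general lift has no common zero.
\end{proof}

\subsection{A Larger Class of Problems}
A {\em problem} $\sP$ consists of the following data.
\begin{enumerate}
\item A list $(g_v,n_v)$ and an integer $J$ as above, and an integer
$D$ larger than every $2g_v+Jn_v$. The list may be empty.
\item An integral stack $W$ with a proper morphism $W\to\fJ$ of
Deligne-Mumford type, taking the generic point to a smooth curve.
\item A homogeneous polynomial $\alpha$ in Chern classes of vector
bundles on $W$.
\end{enumerate}
For $\bd\geq D$, meaning that every $d_v\geq D$, let $M(\bd)$ be the
base change of (\ref{jetmap}) to $W$. It is a proper Deligne-Mumford
stack, with a virtual class relative to the integral stack
$\fM_W=W\times_\fS\fM$. Let $M^\circ(\bd)$ be the open substack where
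the source is smooth. By Lemma \ref{free} it is smooth over $W$, of
the expected dimension. Define
$$\sE(\sP)=\sum_{\bd\geq D}q^{|\bd|}\int_{\overline{M^\circ(\bd)}}
\alpha\,e^{\HH},\qquad
\sI(\sP)=\sum_{\bd\geq D}q^{|\bd|}\int_{[M(\bd)]^{\vir}}
\alpha\,e^{\HH},$$
where $|\bd|=\sum d_v$, and $\HH$ is the sum of the incidence classes
of the factors. Only the term $\HH^r/r!$ with
$r=\dim M^\circ(\bd)-\deg\alpha$ contributes.

We attach two integers to a problem. Its {\em slack} is
$$\sigma=\sum_v(3d_v+g_v-1)-r,$$
which does not depend on $\bd$. By Lemma \ref{severi}, $\sE(\sP)=0$ if
$\sigma<0$. Its {\em weight} is
$$w=m+\sum_{v\ {\rm stable}}(2g_v-2+n_v),$$
where $m$ is the dimension of the image of $W$ in
$\prod_{v\ {\rm stable}}\M_{g_v,n_v}$. We call the list $(g_v,n_v)$
together with $J,D,\sigma,w$ the {\em numerical data} of $\sP$.

The original question is the problem $\sP_B$ with the single pair
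$(g,0)$, $J=1$, $D=2g+1$, $W=B\times_{\M_g}\fS$ and $\alpha=1$. Here
$W$ is integral because stabilization is flat \cite{B1}, and
$\fS\to\M_g$ is an isomorphism over $M_g$. We have
$$\sE(\sP_B)=\sE_B,\quad\sI(\sP_B)=\sI_B,\quad
\sigma=3g-3-m,\quad w=2g-2+m.$$

\section{Virtual Contributions}\label{virtual}

\subsection{Degenerating Sections}
A section of a line bundle on a family of nodal curves may vanish to
different orders along the components of the closed fiber. Its leading
term on a component then has poles at the nodes. We need a bound on
these poles which is independent of the family.

Let $\mathcal C$ be a family of prestable curves over a complete
Noetherian local $\C$-algebra $(\Lambda,\fm)$ with residue field $\C$,
and let $C$ be the closed fiber. Let $L$ be a line bundle on
$\mathcal C$, $N$ a finite $\Lambda$-module, and
$\varpi\in H^0(\mathcal C,L\otimes N)$. For a component $u$ of $C$,
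let $I_u\subset N$ be the submodule generated by the Taylor
coefficients of $\varpi$ at a smooth point of $C$ on $u$.

\begin{lm}\label{poles}
Suppose that $C$ has at most $b$ components, that each carries at most
$b$ branches of nodes, and that $L$ has degree at most $b$ on each.
Then $I_u$ does not depend on the point chosen, and $\varpi$ reduces
to a rational section $\varpi_u$ of $L\otimes I_u/\fm I_u$ on the
normalization of $u$. Its poles lie over the nodes and have order at
most $b^b$. No nonzero linear form on $I_u/\fm I_u$ kills $\varpi_u$.
\end{lm}

\begin{proof}
We may assume that $\Lambda$ is Artinian. Indeed, submodules of $N$
are $\fm$-adically closed, and by the Artin-Rees lemma $I_u/\fm I_u$
is unchanged if we replace $N$ by $N/\fm^hN$ with $h$ large.

Let $u^\circ\subset\mathcal C$ be the open subscheme obtained by
removing the nodes from $u$, and let $N'$ be any finite module. By
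induction on the length of $N'$, a section of $L\otimes N'$ on
$u^\circ$ vanishes if its Taylor series at one point vanishes, or if
its Laurent series at one branch of a node does. So $I_u$ is the
smallest submodule with $\varpi|_{u^\circ}\in L\otimes I_u$, and it is
generated by the coefficients of any of these series. This proves
everything except the bound on the poles.

Put $K_1=0$ and $K_t=b+bK_{t-1}$, so that $K_b\leq b^b$. We show by
induction on $t$ that the poles have order at most $K_t$ if at most
$t$ of the modules $I_u$ are nonzero. Let $I_u\neq0$, and consider a
node $xy=\zeta$ with $\zeta\in\fm$, where $y$ is the coordinate on a
branch of $u$, and $x$ the coordinate on a branch of $u'$. Write
$$\varpi=\sum_{j\geq0}c_jy^j+\sum_{j\geq1}c'_jx^j .$$
The Laurent series on $u$ is $\sum c_jy^j+\sum\zeta^jc'_jy^{-j}$, so
all $c_j$ and $\zeta^jc'_j$ lie in $I_u$. We must show that
$\zeta^jc'_j\in\fm I_u$ for $j>K_t$.

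Let $\varpi'$ be the image of $\varpi$ in $L\otimes N/I_u$, and let
$I'$ be its module on $u'$. The Laurent series of $\varpi'$ on $u'$ is
$\sum c'_jx^j$. If $I'=0$, as happens when $t=1$ or $u'=u$, then every
$c'_j$ lies in $I_u$ and we are done. Otherwise the inductive
hypothesis applies to $\varpi'$, which vanishes on $u^\circ$. A
nonzero linear form on $I'/\fm I'$ therefore turns $\varpi'_{u'}$ into
a nonzero rational section of $L$ with at most $b+bK_{t-1}=K_t$
zeros. By Nakayama's lemma $c'_1,\ldots,c'_{K_t}$ generate $I'$. Hence
for $j>K_t$,
$$\zeta^jc'_j\in\zeta^jI_u+\sum_{i\leq K_t}\Lambda\,\zeta^{j-i}
(\zeta^ic'_i)\subset\fm I_u. \qedhere$$
\end{proof}

\subsection{Local Equations}
Fix a problem $\sP$ of slack $\sigma\geq0$. The sheaf
$\bH=R^1\pi_*\oh(-J\Sigma)$ is a vector bundle on $\fS$, and it is
unchanged when tails are attached. Since $T\proj^2$ is globally
generated, the bundle
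$$V=\bH\otimes H^0(\proj^2,T\proj^2)$$
surjects onto the obstruction sheaf of $M(\bd)$. Let $\sC\subset V$ be
the cone of Section \ref{cone}. Note that $V$ is pulled back from $W$,
and so is the same for all $\bd$.

Define the {\em defect} of a point of $M(\bd)$ to be
$$\nu=\sum_v(g_v-1)-\sum_u(g_u-1),$$
where $u$ runs over the noncontracted components of the source, and
$g_u$ is the geometric genus. A connected curve with $t\geq1$
noncontracted components contributes at least $t-1$. So $\nu\geq0$,
and by stability only finitely many dual graphs occur with
$\nu\leq\sigma$. By Lemma \ref{severi}, the images of maps of defect
$\nu$ move in a family of dimension at most $r+\sigma-\nu$. A
component of $\sC$ whose general point has defect greater than
$\sigma$ therefore contributes nothing to $\sI(\sP)$.

Choose $b$ so that Lemma \ref{poles} applies to $L=\omega(J\Sigma)$
for all the graphs with $\nu\leq\sigma$. Put $J'=J+b^b+1$. Choose
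$D'\geq D$ larger than $2g_u+J'n_u$ for every vertex $u$ of these
graphs, where $n_u$ is the number of special points. We call a
component {\em large} if its degree is at least $D'$, and {\em small}
otherwise.

For a point $f:C\to\proj^2$ of $M(\bd)$ and a vector $\xi\in V_f$,
consider on an \'etale chart the part of the cycle $[\sC]$ along which
all nodes of $C$ persist. Let $\mult(f,\xi)$ be its multiplicity at
$\xi$.

\begin{pr}\label{determined}
Let $f$ have defect at most $\sigma$.

(i) If a tail is attached to a large component, then no component of
$\sC$ has $f$ as a general point of its support.

(ii) The number $\mult(f,\xi)$ depends only on the point of $\fM_W$,
the vector $\xi$, the small components and the restriction of $f$ to
them, and the $J'$-jets of $f$ at the special points of the large
components. In particular it does not depend on the degrees of the
large components.
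\end{pr}

\begin{proof}
We first write down equations. Let $\Lambda$ be the completed local
ring of a smooth chart of $\fM_W$ at the image of $f$. Choose a
general line at infinity, so that its preimage $X$ is a reduced set of
points which are not special. A deformation of $f$ is then a pair of
rational functions with simple poles along a deformation of $X$, whose
$J$-jets $\varphi_p$ at the markings are prescribed by $\Lambda$.

Let $\cA$ be the formal scheme, smooth over $\Lambda$, which
parametrizes deformations of the points $x\in X$ and of the pairs
$\wp_x$ of principal parts there. For a connected curve without
markings we add two coordinates for the additive constants, which
occur in no equation. Let $\varpi\in H^0(\omega(J\Sigma)\otimes\bH)$
be the section given by Serre duality. By the sequence
$$0\to\oh(-J\Sigma)\to\oh(X)\to\oh(X)|_X\oplus\oh|_{J\Sigma}\to0,$$
the space $M(\bd)$ is cut out in $\cA$ by
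\begin{equation}\label{residue}
s=\sum_{x\in X}\Res_x(\wp_x\varpi)+\sum_{p\in\Sigma}
\Res_p(\varphi_p\varpi)\ \in\ \bH^{\oplus2}.
\end{equation}

The translations give an injection $\oh_C^{\oplus2}\to f^*T\proj^2$.
Its cokernel has length 3 at each $x\in X$, and is the space of first
order deformations of $(x,\wp_x)$. Twisting by $-J\Sigma$, we get a
surjection $\bH_f^{\oplus2}\to\Ob_f$ whose kernel is the image of
$ds$. It is the restriction of $V_f\to\Ob_f$. It also respects
obstruction classes. To see this, extend the principal parts and jets
across a small extension, and choose local lifts of the two functions
with these data. The \v Cech cocycle of their differences represents
the value of $s$, and its image represents the obstruction to lifting
$f$. By Section \ref{cone} we may therefore work with the normal cone
of $\{s=0\}$.

Let $u$ be a large component. Apply Lemma \ref{poles} to $\varpi$, and
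choose minimal generators $\iota_{u,j}$ of $I_u$. Write
$\varpi_u=\sum_j\beta_{u,j}\,\iota_{u,j}$. The $\beta_{u,j}$ are
linearly independent meromorphic differentials on the normalization of
$u$, with poles of order at most $J'$ at the special points and no
others. In a formal neighborhood of each $x\in X\cap u$, lift them to
differentials $\tilde\beta_{u,j}$ with
$\varpi=\sum_j\tilde\beta_{u,j}\,\iota_{u,j}$. The points of $X\cap u$
then contribute $\sum_ja_{u,j}\,\iota_{u,j}$ to (\ref{residue}), where
$$a_{u,j}=\sum_{x\in X\cap u}\Res_x(\wp_x\tilde\beta_{u,j})$$
is a pair of functions on $\cA$. A nonzero combination of the
$\beta_{u,j}$ has at most $2g_u-2+J'n_u<D'$ zeros, so it cannot vanish
on all of $X\cap u$. Hence the $a_{u,j}$ have independent derivatives
with respect to the $\wp_x$ for $x\in X\cap u$.

We can now prove (ii). Let $\cA_0$ be the formal scheme over $\Lambda$
whose coordinates are the $(x,\wp_x)$ for $x$ on small components and
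the $a_{u,j}$ for large $u$. We have shown that $\cA\to\cA_0$ is
smooth and that $s$ is pulled back from $\cA_0$. By the residue
theorem, the value of $a_{u,j}$ at $f$ is
$-\sum_p\Res_p(f\beta_{u,j})$, summed over the special points of $u$.
This depends only on the $J'$-jets of $f$. So if $f_1$ and $f_2$ share
the data listed in (ii), and we use the same line for both, they give
the same $\cA_0$ with the same equation. Multiplicities are preserved
by completion and by smooth pullback. Thus
$\mult(f_1,\xi)=\mult(f_2,\xi)$ for $\xi\in\bH^{\oplus2}$.

It remains to treat other vectors $\xi$. On the normalization of a
large component, $f^*T\proj^2(-J\Sigma)$ has no $H^1$, even after
twisting down by the nodes. So $\Ob_f$ is the $H^1$ of the restriction
of this bundle to the union of the small components, and the kernel of
$V_f\to\Ob_f$ is the same for $f_1$ and $f_2$. Since $\mult(f,\xi)$
depends only on the image of $\xi$ in $\Ob_f$, and $\bH^{\oplus2}$
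surjects onto $\Ob_f$, this proves (ii).

For (i), let $T$ be a tail attached to the large component $u$. By
Section \ref{tails} we can take $\Lambda=\Lambda'[[\zeta,\ldots]]$,
where $\Lambda'$ is a chart at the curve with $T$ contracted, and
$\zeta$ smooths the node attaching $T$. The section $\varpi$ is pulled
back from the family over $\Lambda'$. Choose the $\iota_{u,j}$ over
$\Lambda'$, and choose lifts $\tilde\beta_{u,j}$ also at the smooth
point to which $T$ contracts. The terms of (\ref{residue}) with
$x\in T$ can then be absorbed into the $a_{u,j}$, without changing the
derivatives considered above. Now $s$ involves only $\Lambda'$, the
$a_{u,j}$, and the $(x,\wp_x)$ for $x$ outside $u\cup T$. The function
$\zeta$ is a further coordinate, so it vanishes on no component of the
normal cone.
\end{proof}

\subsection{The Components of the Cone}
The {\em type} of a stable map is its dual graph, together with the
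set of large vertices and the degrees of the small ones. As $\bd\geq
D$ varies, consider the types $\Gamma$ which have at least one edge,
have defect at most $\sigma$, and have no tail attached to a large
vertex. There are finitely many of them.

Fix such a $\Gamma$. Let $\fJ'$ be the stack of $J'$-jets for the list
$(g_u,n_u)$ of its large vertices. Let $\overline Y_\Gamma$ be the
stack which parametrizes
\begin{enumerate}
\item a point of $\fJ'$, and a stable map of the given degree for each
small vertex, such that the values at the two ends of each edge agree;
\item a point of $W$ over the point of $\fJ$ obtained by gluing these
curves and contracting tails.
\end{enumerate}
The morphism $\overline Y_\Gamma\to\fJ'$ is proper and of
Deligne-Mumford type. Let $Y_\Gamma$ be the open substack, of finite
type, where the curve at every vertex is smooth. For degrees
$\bd'\geq D'$ at the large vertices put
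$$M_\Gamma(\bd')=Y_\Gamma\times_{\fJ'}
\prod_{u\ {\rm large}}M_{g_u,n_u}(\proj^2,d_u).$$
The union of these over all $\bd'$ is an \'etale cover, of degree
$|\Aut\Gamma|$, of the locus of maps of type $\Gamma$ in
$\coprod_{\bd\geq D} M(\bd)$. By Lemma \ref{free} the projection
$\phi:M_\Gamma(\bd')\to Y_\Gamma$ is smooth and surjective. Let
$[\sC]_\Gamma$ be the pullback to $M_\Gamma(\bd')$ of the part of
$[\sC]$ whose general points have type $\Gamma$.

\begin{lm}\label{descend}
There is a cycle $\sum m_i[Z_i]$ in the total space of $V$ over
$Y_\Gamma$ such that $[\sC]_\Gamma=\sum m_i\phi^*[Z_i]$ for all
$\bd'\geq D'$.
\end{lm}

\begin{proof}
The multiplicity of $[\sC]_\Gamma$ at $(f,\xi)$ is $\mult(f,\xi)$. By
Proposition \ref{determined}(ii) it is the pullback of a function on
$V|_{Y_\Gamma}$ which is independent of $\bd'$. As $\phi$ is open and
surjective, the locus $Z$ where this function is nonzero is closed.
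Let $Z_i$ be its components. Over the smooth locus of $Z$ the support
$\phi^{-1}Z$ is smooth, so the multiplicity there is the coefficient
of the cycle, and is locally constant. Let $m_i$ be its general value
on $Z_i$.
\end{proof}

We can now state the relation which takes the place of Graber's
formula.

\begin{tm}\label{formula}
For every problem $\sP$ of slack $\sigma\geq0$ there is a finite
relation
$$\sI(\sP)=\sE(\sP)+\sum_ic_i\,q^{e_i}\,\sE(\sP_i),\qquad
c_i\in\Q,\quad e_i\geq0,$$
in which the $\sP_i$ are problems of nonnegative slack with the
following properties.

(i) The pair (slack, number of markings) is lexicographically smaller
for $\sP_i$ than for $\sP$.

(ii) We have $w(\sP_i)\leq w(\sP)$. If $\sP=\sP_B$, then
$w(\sP_i)\leq w(\sP)-2$.

(iii) The $e_i$ and the numerical data of the $\sP_i$ lie in a finite
set which can be computed from the numerical data of $\sP$.
\end{tm}

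\begin{proof}
Over $M^\circ(\bd)$ the cone is all of $V$, and these components
contribute $\sE(\sP)$. By Proposition \ref{determined}(i), every other
component which contributes has one of the types $\Gamma$ considered
above, and so comes from one of the $Z_i$ of Lemma \ref{descend}.

Let $W'$ be the closure of $Z_i$ in $\proj(V\oplus\oh)$ over
$\overline Y_\Gamma$. Let $e$ be the total degree of the small
vertices, and $\HH_s$ the sum of their incidence classes. For $j\geq0$
define a problem $\sP'$ by the list of large vertices, the integers
$J'$ and $D'$, the stack $W'$, and the class
$$\alpha'=\alpha\,c_{\rm top}(Q)\,\HH_s^j/j!\,.$$
By gluing, the moduli space of $\sP'$ maps properly to
$\proj(V\oplus\oh)$ over $M(\bd)$. Its locus of smooth sources is
smooth over $W'$, and so contains $\phi^{-1}Z_i$ as a dense open
subset. By Section \ref{cone}, the contribution of $Z_i$ to $\sI(\sP)$
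is the sum over $j$ of
$$\frac{m_i}{|\Aut\Gamma|}\,q^e\,\sE(\sP').$$
By Lemma \ref{severi} this vanishes unless
$j\leq\sum(3d_u+g_u-1)$, where the sum is over the noncontracted small
vertices. We discard the terms that vanish for this reason or because
their slack is negative. This gives a finite relation.

The power of $\HH$ occurring in $\sP'$ is $r-j$. By the bound on $j$,
the slack of $\sP'$ is at most $\sigma-\nu$. If $\nu=0$, each
connected curve has a single noncontracted component, of full
geometric genus, and the rest consists of contracted trees. Each tree
carries at least two markings, and there is at least one tree because
$\Gamma$ has an edge. So $\sP'$ has fewer markings than $\sP$. This
proves (i).

No tail is attached to a large vertex. So a large vertex $u$ with
$2g_u-2+n_u>0$ is a component of the stabilized curve, with the same
special points. The sum of $2g_u-2+n_u$ over these vertices is
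therefore at most the corresponding sum for $\sP$. The stabilized
curve also determines their moduli up to finitely many choices, so
$m(\sP')\leq m(\sP)$. Hence $w(\sP')\leq w(\sP)$, and (iii) is now
clear from the construction.

Finally let $\sP=\sP_B$, and let $f$ have type $\Gamma$. Suppose that
all components of the stabilization are large. A section of
$\omega\otimes f^*\oh(-1)$ vanishes on them for degree reasons, and
then it vanishes on the remaining trees of rational curves. So $f$ is
unobstructed, $M^\circ(\bd)$ is dense near $f$, and $\Gamma$
contributes nothing. Thus some component of the stabilization is
small. If the stabilization is smooth, then $w(\sP')=0\leq w(\sP)-2$.
If it is singular, it lies in the boundary of $B$, and both terms of
the weight drop by at least one.
\end{proof}

By (i), repeated use of this relation terminates. It expresses $\sE_B$
as a finite combination of Gromov-Witten series $\sI(\sP)$, with
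coefficients in $\Q[q]$.

\section{Calculation of Gromov-Witten Invariants}\label{calc}

\subsection{The Discriminant}
The Euler field of the theory $\Omega$ is $\EE=3H-H^2$. In the basis
$1,H,H^2$ the operator $\EE\star$ is the matrix $U$ of (\ref{U}). Its
eigenvalues $\lambda_i$ are canonical coordinates, so their
derivatives $\lambda_i'$ are the eigenvalues of $H\star$ \cite{D}.
From $F=q/2+q^2/120+\cdots$ we get $\delta=-3^9q^2+\cdots$. So we may
form the ring
$$\RR=\Q[q,F,F',F'',\delta^{-1}]\subset\Q((q)).$$

\begin{lm}\label{disc}
The function $\delta$ has no zero with $0<|q|\leq q_0$. Hence every
element of $\RR$ is analytic on this set except at $q_0$, where it is
a convergent power series in $\epsilon$.
\end{lm}

\begin{proof}
By (\ref{U}), $\EE\star\EE+9\EE-\Delta H$ is a multiple of $1$. So
$$\Delta(\lambda_i-\lambda_j)'=
(\lambda_i-\lambda_j)(\lambda_i+\lambda_j+9).$$
As $\sum\lambda_i=F''$, we get $\delta'/\delta=(54+4F'')/\Delta$. The
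right side is analytic on the closed disc except at $q_0$, and by
(\ref{local}) it is integrable up to $q_0$.
\end{proof}

\subsection{Stable Vertices}
Let $\pi_l$ be the map which forgets $l$ markings, and put
$$\Theta_j=\frac1{j!}\,\pi_{j*}(\psi_{n+1}^2\cdots\psi_{n+j}^2)
\in H^{2j}(\M_{g,n}),\qquad\theta_B=\int_B\Theta_m .$$

\begin{pr}\label{stable}
For rational classes $\gamma_i$, the part of
$\Omega_{g,n}(\gamma_1,\ldots,\gamma_n)$ in $H^{2j}$ is a linear
combination of rational classes with coefficients in a computable
finite subset of $\Delta^{-(2g-2+n+j)}\RR$. Moreover, with $w=2g-2+m$,
$$\int_B\Omega_{g,0}=\frac{A^{2g-2}}{(2A)^m}\,\theta_B\,\epsilon^{-w}
+O(\epsilon^{1-w}).$$
\end{pr}

\begin{proof}
Let $e_1,e_2,e_3$ be eigenvectors of $U$ which are orthonormal for the
Poincar\'e pairing, and put $a_i=(1,e_i)$. The idempotents are the
$a_ie_i$. Since $\delta\neq0$, Teleman's theorem \cite{T} applies, and
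we use it in the form given in \cite{PPZ}. Let $R(z)=1+R_1z+\cdots$ be
the solution of $[R_{j+1},U]=(j+\mu)R_j$, where
$\mu={\rm diag}(-1,0,1)$. Put
$$T_i(z)=z\,(1-R^{-1}(z)1,\,e_i)=t_iz^2+\cdots.$$
Then $\Omega_{g,n}$ is a sum over stable graphs whose vertices are
colored by $1,2,3$, each weighted by the inverse order of its
automorphism group. A vertex of color $i$, genus $h$ and valence $p$
carries the class
$$\sum_{l\geq0}\frac{a_i^{2-2h-p-l}}{l!}\,
\pi_{l*}\bigl(T_i(\psi_{p+1})\cdots T_i(\psi_{p+l})\bigr).$$
A leg at this vertex carries $(R^{-1}(\psi)\gamma,e_i)$. An edge
carries a series in its two cotangent classes, whose coefficients are
polynomials in the entries of the $R_j$ in the basis $e_i$.

Regard $F,F',F''$ for the moment as independent variables. The choices
of $e_1,e_2,e_3$ form a finite \'etale Galois cover of the locus
$\delta\neq0$. Solving for $R$ requires division only by integers and
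by the $\lambda_i-\lambda_j$. So everything above is regular on this
cover, except for the negative powers of the $a_i$. The determinant of
the vectors $1,U1,U^21$ is $\Delta$ in the basis $1,H,H^2$, and is
$a_1a_2a_3\prod_{i<j}(\lambda_j-\lambda_i)$ in the basis $e_i$. Hence
$\Delta$ is a unit times $a_1a_2a_3$.

In any term, the total power of the $a_i^{-1}$ is $2g-2+n$ plus the
number of forgotten markings. Each forgotten marking and each edge
raises the codimension by at least one. So in $H^{2j}$ this power is
at most $2g-2+n+j$. The sum over colorings is Galois invariant, and
the first claim follows. The terms where equality holds add up to
\begin{equation}\label{lead}
\sum_ia_i^{2-2g-n}\,(t_i/a_i)^j\,
(\gamma_1,e_i)\cdots(\gamma_n,e_i)\,\Theta_j .
\end{equation}

By Lemma \ref{disc} we can choose the $e_i$ analytic in $\epsilon$
near $q_0$. Since $\Delta$ has a simple zero in $\epsilon$, exactly
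one of the $a_i$, say $a_1$, vanishes there, and it does so simply.
Let $c$ be the value of $(H,e_1)$ at $q_0$. Both $\Omega_{0,3}(H,H,H)$
and the trace of $H\star$ are equal to $F'''$, so
$$\sum_i(H,e_i)^3/a_i=F'''=\sum_i(H,e_i)/a_i .$$
As $F'''$ has a pole, $c^3=c\neq0$. Changing the sign of $e_1$ if
necessary, we have $c=1$ and $1/a_1\sim A/\epsilon$. Next,
$F''''=\int\Omega_{0,4}(H,H,H,H)$, which by (\ref{lead}) is
$t_1/a_1^3+O(\epsilon^{-2})$. Now (\ref{local}) gives
$t_1/a_1\sim1/(2A\epsilon)$. The second claim is (\ref{lead}) with
$n=0$ and $j=m$.
\end{proof}

\subsection{One and Two Point Invariants}

\begin{lm}\label{unstable}
For $n=1,2$ the series
$$\sum_{d>0}q^d\int_{\M_{0,n}(\proj^2,d)}e^{\HH}\,\psi_1^a
\prod_i\rho_i^*\gamma_i$$
is a computable polynomial in $F,F',F''$.
\end{lm}

\begin{proof}
Write $\langle\!\langle\cdots\rangle\!\rangle=\sum_{d,l}
\frac{q^d}{l!}\langle\cdots,H^2,\ldots,H^2\rangle_{0,d}$ for the usual
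descendant series, with $l$ extra point classes. Forgetting one of the
extra points takes $\psi_1^a$ to
$\HH\psi_1^a+\rho_1^*(H^2)\psi_1^{a-1}$. So in positive degree
$\langle\!\langle\tau_a(\gamma_1)\cdots\rangle\!\rangle$ is the sum of
our series for $(a,\gamma_1)$ and for $(a-1,\gamma_1H^2)$. By
induction on $a$ it suffices to treat the descendant series, and by
the string equation it suffices to take $n=2$.

Put $S_{a,i,j}=\langle\!\langle\tau_a(H^i),H^j\rangle\!\rangle$. For
$a=0$ this is a second derivative of the genus 0 potential, so it is
linear in $F,F',F''$. Let $a\geq1$. The nonzero terms of $S_{a,i,j}$
have $3d-l=a+i+j-1$. Compute
$\langle\!\langle\tau_a(H^i),H^j,\EE\rangle\!\rangle$ once by the
divisor equation and once by the topological recursion relation. Up to
a constant coming from degree 0, this gives
$$(a+i+j-1)S_{a,i,j}+3S_{a-1,i+1,j}=
\langle\!\langle\tau_{a-1}(H^i),\,UH^j\rangle\!\rangle .$$
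This determines $S_{a,i,j}$ inductively, unless $a=1$ and $i=j=0$. In
that case the terms of positive degree vanish by the string equation.
\end{proof}

\subsection{The Series of a Problem}

\begin{pr}\label{virtualseries}
If $\sP$ has weight $w$, then $\sI(\sP)$ lies in the $\Q$-span of a
finite subset of $\Delta^{-w}\RR$, which can be computed from the
numerical data of $\sP$.
\end{pr}

\begin{proof}
Let $Z$ be the closure of the image of $W$ in
$\prod_{v\ {\rm stable}}\M_{g_v,n_v}$, so that $\dim Z=m$, and let
$\fJ_Z\subset\fJ$ be its preimage. Virtual pullback commutes with
proper pushforward. So $\sI(\sP)$ depends only on the image of
$\alpha\cap[W]$ in $A_*(\fJ_Z)$, and it does so linearly. This class
has codimension $\sigma+n$ in $\fJ$.

Stratify $\fJ_Z$ by the dual graph $G$, which has no tails. Strata
with more than $\sigma+n$ edges are too small to matter. The stratum
of $G$ has a finite \'etale cover which is an iterated affine bundle
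over the product of
\begin{enumerate}
\item a closed substack of $\prod_{u\ {\rm stable}}M_{g_u,n_u}$ of
dimension at most $m$;
\item for each unstable vertex, the classifying stack of
$\mathbb G_m$ or of the affine group of the line;
\item the variety $(\proj^2)^n$.
\end{enumerate}
The Chow groups of this cover are spanned by products of a cycle on
the first factor, a power of one cotangent class at each unstable
vertex, and powers of $H$. Let $\zeta$ be the closure of the cycle in
$\prod\M_{g_u,n_u}$. We extend the product to all degenerations of $G$
by pulling $\zeta$ back under stabilization, and we push it forward by
the gluing map. By excision, classes of this form span $A_*(\fJ_Z)$ in
our dimension.

Apply the splitting axiom \cite{B1} to such a class, and expand
$\zeta$ by the K\"unneth formula. If we sum over all $\bd$, we get a
rational combination of products with one factor for each vertex of
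$G$. An unstable vertex gives a series as in Lemma \ref{unstable},
with $a\leq\sigma+n$. A stable vertex $u$ gives the integral of
$\Omega_{g_u,n_u}$ over a class of complex dimension $j_u$, where
$\sum j_u=\dim\zeta\leq m$. Since $G$ has no tails,
$$\sum_{u\ {\rm stable}}(2g_u-2+n_u)=
\sum_{v\ {\rm stable}}(2g_v-2+n_v).$$
By Proposition \ref{stable} the product lies in $\Delta^{-w}\RR$.
Finally, group the factors according to the connected component $v$.
Imposing $d_v\geq D$ subtracts a polynomial in $q$ from each group,
which preserves the conclusion. Only finitely many products occur, and
they are determined by the numerical data.
\end{proof}

\subsection{Enumerative Results}

\begin{tm}\label{main}
Let $g\geq2$, let $B\subset\M_g$ be an integral closed substack of
dimension $m$ meeting $M_g$, and put $w=2g-2+m$. Then
$$\sE_B\in\Delta^{-w}\RR,\qquad\sE_B-\sI_B\in\Delta^{2-w}\RR .$$
Moreover $\sE_B$ lies in the $\Q$-span of a finite subset of
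$\Delta^{-w}\RR$ which can be computed from $g$ and $m$ alone.
\end{tm}

\begin{proof}
By Theorem \ref{formula} and induction on the pair (slack, number of
markings), Proposition \ref{virtualseries} holds with $\sE(\sP)$ in
place of $\sI(\sP)$. Apply this to $\sP_B$, and to the problems of
weight at most $w-2$ which occur in the relation for $\sP_B$.
\end{proof}

For the $k$-gonal locus we have $w=4g+2k-7$, and this is
(\ref{intromain}).

\begin{cor}
There is an integer $d_0$, computable from $g$ and $m$, such that the
numbers $E_B(d)$ with $2g<d\leq d_0$ determine all the others, by
linear formulas which do not depend on $B$. In particular there is an
algorithm which finds $N$ and $P_{g,k}$ from $g$ and $k$.
\end{cor}

\begin{proof}
We first show that one can decide whether a polynomial $G$ in
$q,F,F',F''$ vanishes as a power series. By (\ref{wdvv}), the operator
$\partial=\Delta\,q\,d/dq$ lifts to a derivation of the polynomial
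ring in these four variables. That ring is Noetherian, so we can find
a relation $\partial^lG=\sum_{i<l}c_i\,\partial^iG$ in it. If the
series $G$ is nonzero of order $e$, then $27e$ is a root of
$t^l-\sum c_i(0)t^i$. This bounds $e$.

Now take the finite set of Theorem \ref{main}. Increase $d_0$ until
every linear relation among its elements which holds up to order
$q^{d_0}$ holds identically. An element of its span is then determined
by its coefficients up to that order.

For a fixed $d>2g$, the curves counted by $E_k(d,g)$ are birational
projections of smooth curves of genus $g$ and bidegree $(d,k)$ in
$\proj^{d-g}\times\proj^1$. The locus of such projections in
$|\oh(d)|$, and hence its degree $E_k(d,g)$, can be computed by
elimination. This supplies the finitely many initial values.
\end{proof}

\begin{tm}\label{asym}
We have $\theta_B>0$, and as $d\to\infty$,
$$\frac{E_B(d)}{(3d+2-2g+m)!}=
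\frac{A^{2g-2-m}\,\theta_B}{2^m\,\Gamma(g-1+\frac m2)}\;
d^{\,g-2+\frac m2}\,q_0^{-d}\,\bigl(1+O(d^{-1/2})\bigr).$$
Also $E_B(d)/I_B(d)=1+O(1/d)$, and $\sE_B\notin\Delta^{1-w}\RR$.
\end{tm}

\begin{proof}
On the preimage of $B$ in $\M_{g,m}$, let $\omega_i$ be the pullback
of the cotangent class of $\M_{g,1}$ under the map which remembers the
$i$-th point. The classes $\psi_i$ and $\omega_i$ are nef, and
$\psi_i-\omega_i$ is effective. Since $\kappa_1$ is ample
\cite[Chapter XIV]{ACG},
$$m!\,\theta_B\geq\int\omega_1^2\cdots\omega_m^2=\int_B\kappa_1^m>0.$$

By Theorem \ref{main} and Lemma \ref{disc}, the only singularity of
the power series $\sE_B$ on $|q|\leq q_0$ is at $q_0$. There it is a
Laurent series in $\epsilon$, and it differs from $\sI_B$ by
$O(\epsilon^{2-w})$. Its leading term is thus given by Proposition
\ref{stable}, and its pole has order exactly $w$. The statements about
coefficients follow from the transfer theorem \cite[Chapter VI]{FS},
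since the coefficient of $q^d$ in $\epsilon^{-w}$ is
$d^{w/2-1}q_0^{-d}(1+O(1/d))/\Gamma(w/2)$.
\end{proof}

For the $k$-gonal locus this is (\ref{introasym}), with
$\theta_{g,k}=\theta_B$. The class of that locus is tautological, and
can be computed by the method of \cite{FP}. For hyperelliptic curves
there is a short formula.

\begin{pr}
Let $[z^j]$ denote the coefficient of $z^j$. Then
$$\theta_{g,2}=\frac{(2g-1)!}{2\,(2g+2)!}\;[z^{2g-1}]\,
\frac{(1-z/2)^{2g+2}}{(1-z+z^2/6)^{2g}}.$$
\end{pr}

\begin{proof}
By \cite{KMZ}, $\exp(\sum c_i\kappa_i)=\sum_l\frac1{l!}\pi_{l*}\prod
T(\psi)$, where $T(z)=z-z\exp(-\sum c_iz^i)$. In particular
$\sum_j\Theta_j=\exp(\sum_{i\geq1}\kappa_i/i)$.

Put $n=2g+2$. The stack of admissible double covers with ordered
branch points has degree $1/2$ over $\M_{0,n}$, and degree $n!$ over
the hyperelliptic locus. The source curves are semistable. Their log
canonical bundle is pulled back from the target, and the cotangent
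class at the $j$-th ramification point is $\psi_j/2$. So $\kappa_i$
pulls back to $2\kappa_i-\sum_j(\psi_j/2)^i$, and
$$2\,n!\,\theta_{g,2}=\int_{\M_{0,n}}
\exp\Bigl(2\sum_i\kappa_i/i\Bigr)\prod_j(1-\psi_j/2).$$
Apply the same identity with $T=2z^2-z^3$, together with the formula
$\int_{\M_{0,p}}\prod\psi_j^{a_j}=(p-3)!/\prod a_j!$. The integral
becomes
$$\sum_l\frac{(n+l-3)!}{l!}\,[z^{n-3}]\,(1-z/2)^n(z-z^2/6)^l,$$
and the binomial series gives the result.
\end{proof}

For example $\theta_{2,2}=7/1440$, which agrees with the known value
$\langle\tau_2^3\rangle_2=7/240$, and $\theta_{3,2}=5/576$.

We end with a check in a case where the virtual and enumerative counts
differ. Let $B$ be a general point of $M_2$, so that $w=2$ and
$\theta_B=1/2$. Zinger's formula \cite[Theorem 1.1]{Z1} for $E_B(d)$
contains a division by $3d-2$, so it is not visibly of the form we
predict. However, (\ref{wdvv}) removes this denominator. Summed over
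all $d\geq1$, his series becomes
$$\tfrac12(F''')^2+9F'''+9(F'')^2-12F'F''+10(F')^2-165F''+207F'-51F.$$
This lies in $\Delta^{-2}\RR$, and its leading term is
$\frac12A^2\epsilon^{-2}$, as Theorems \ref{main} and \ref{asym}
require.

\end{document}
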